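\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\bbc{\mathbb{C}}
\def\bbr{\mathbb{R}}
\def\rmi{\mathrm{i}}
\def\rme{\mathrm{e}}
\def\rmd{\,\mathrm{d}}
\def\one{\mathbf{1}}
\def\dbar{\bar\partial}
\def\fn{\mathfrak{n}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Cauchy Problem for a Generalized Heisenberg Ferromagnet Equation with Pseudo-Hermitian Reduction. Singularities and Generic Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Valchev and Yanovski showed that the generalized Heisenberg ferromagnet equation related to $\mathrm{sl}(3)$ has singular soliton type solutions when its reduction is pseudo-Hermitian. We extend the dressing method to all initial conditions with Schwartz derivative, with no assumption on their size or spectrum, and determine all singularities that can arise. Every initial condition has a unique global solution which is smooth outside isolated points of the $(x,t)$-plane. At each such point it blows up like $|t-t_0|^{-j}$ for an integer $j\geq1$, with an explicit rational profile that depends on $j$ only. Every $j$ occurs. Nevertheless, a dense $G_\delta$ set of initial conditions gives solutions that are smooth for all time.
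\end{abstract}

\section{Introduction}

The integrable system
\begin{equation}\label{ghf}
\rmi w_t+\left[w_x+(\epsilon uu_x^*+vv_x^*)w\right]_x=0,\qquad w=(u,v),\qquad \epsilon|u|^2+|v|^2=1
\end{equation}
generalizes the Heisenberg ferromagnet equation. Here $*$ is complex conjugation. The Hermitian case $\epsilon=1$ appeared in \cite{gmv} and the pseudo-Hermitian case $\epsilon=-1$ in \cite{yv1}. System (\ref{ghf}) is the compatibility condition of
\begin{gather}
\psi_x=-\rmi\lambda S\psi,\qquad \psi_t=\rmi(\lambda A_1+\lambda^2P)\psi,\label{lax}\\
S=\begin{pmatrix}0&u&v\\ \epsilon u^*&0&0\\ v^*&0&0\end{pmatrix},\qquad P=\one-S^2,\qquad A_1=\rmi[P,S_x].\label{S}
\end{gather}
This is the Lax pair of \cite{yv1,vy2} with a scalar term dropped.

Multi-soliton solutions of the Hermitian system were found in \cite{ggmv}. In \cite{vy2}, Valchev and Yanovski dressed the constant solution $w=(0,1)$ for both signs of $\epsilon$ and obtained quadruplet, doublet and quasi-rational solutions. They observed that the last two types can be singular when $\epsilon=-1$, whereas the elementary quadruplets they wrote down are regular. Matrix generalizations and particular solutions of these were considered later, see \cite{vy3,v}.

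System (\ref{ghf}) is also gauge equivalent to Newell's long wave--short wave model \cite{newell}, whose multi-solitons are given in \cite{ling}. For that model Wang and Yang \cite{wy} recently solved the Riemann--Hilbert problem and derived long-time asymptotics. They assume that there are no solitons and that the reflection coefficients obey a positivity condition.

These works leave open what happens to a general initial condition when $\epsilon=-1$: which singularities can form, whether the solution continues past them, and whether they are typical. The purpose of the present paper is to answer these three questions.

We use several known tools. They are the scattering theory of Shabat and of Beals and Coifman \cite{shabat,bc}, Zhou's truncation of the potential \cite{zhou1}, $\dbar$-dressing \cite{zm}, and non-analytic extension of jump matrices \cite{mm}. The idea that singularities correspond to Birkhoff strata and have polynomial local models goes back to Segal and Wilson \cite{sw}. What is particular to (\ref{ghf}) is that its two reductions exclude most strata. The remaining ones are met only at isolated points and can be avoided by a small perturbation.

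The next section contains the results and their proofs. Its first two subsections extend the dressing method to arbitrary initial conditions. The other subsections deal in turn with:
\begin{itemize}
\item the order and the profile of a singular point;
\item uniqueness, including that of the continuation past singular points;
\item multi-soliton solutions with a singular point of any order;
\item the generic case, in which there are no singular points.
\end{itemize}
Some open questions are collected in the last section.

\section{Global Solutions and Their Singularities}

Let $\cS$ be the Schwartz space. Denote by $\cM$ the set of smooth $w_0:\bbr\to\bbc^2$ that obey the constraint in (\ref{ghf}) and
\[w_{0,x}\in\cS,\qquad w_0(-\infty)=(0,1).\]
The boundary conditions of \cite{vy2} correspond to the subset $\cM_0$ on which $w_0(+\infty)=(0,1)$ too. The map $w_0\mapsto w_{0,x}$ identifies $\cM$ and $\cM_0$ with closed subsets of $\cS$, so both are complete metrizable spaces.

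By a \emph{global solution} we mean a smooth solution of (\ref{ghf}) on $\bbr^2\setminus\Sigma$, where $\Sigma$ has finitely many points in each strip $|t|\leq T$. We require that $w\to(0,1)$ as $x\to-\infty$, and that $w_x$ and all its derivatives decay faster than any power of $|x|$, locally uniformly in $t$. Points to which $w$ extends smoothly are not counted in $\Sigma$. An initial condition is always imposed on a line free of such singular points.

For $j\geq1$ introduce the $j\times j$ matrix
\begin{equation}\label{W}
W_{ab}=\frac{\rmi^{1+b-a}\,t^{a+b+1}}{a!\,b!\,(a+b+1)}-\frac{(-1)^{a+b}\,x^{2a+2b+2}}{(2a+1)!\,(2b)!\,(2a+2b+2)},\qquad 0\leq a,b<j.
\end{equation}
Let $\Delta_j=\det W$, and let $N_j$ be the determinant obtained by replacing the last row of $W$ by $\left((-1)^bx^{2b}/(2b)!\right)_{b}$. We put
\begin{equation}\label{R}
R_j=\frac{N_j\Delta_j^*}{\Delta_j^2},\qquad\text{for example}\qquad R_1=-2\,\frac{x^2+2\rmi t}{(x^2-2\rmi t)^2}.
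\end{equation}
Counting degrees gives $R_j(\rho x,\rho^2t)=\rho^{-2j}R_j(x,t)$. We shall prove the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $\epsilon=-1$.}
\begin{enumerate}\itshape
\item[(A)] For every $w_0\in\cM$ there is exactly one global solution with $w(\cdot,0)=w_0$.
\item[(B)] Near each of its singular points $(x_0,t_0)$,
\begin{equation}\label{profile}
w(x,t)=R_j(x-x_0,t-t_0)\left[\nu+O(\rho)\right],\qquad \rho^4=(x-x_0)^4+(t-t_0)^2,
\end{equation}
for an integer $j\geq1$, called the order of the point, and a vector $\nu\in\bbc^2$ with $|\nu_1|=|\nu_2|\neq0$. The function $R_j$ has no zeros or poles on $\bbr^2\setminus\{0\}$. In particular, the maximum of $|w|$ near $x_0$ is of exact order $|t-t_0|^{-j}$.
\item[(C)] For every $j\geq1$ there is $w_0\in\cM_0$ whose solution has a point of order $j$ at its first positive singular time.
\item[(D)] For every $T$, the initial conditions whose solutions have no singular points with $|t|\leq T$ form an open dense set, both in $\cM$ and in $\cM_0$. Hence those whose solutions are smooth on all of $\bbr^2$ form a dense $G_\delta$ set.
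\end{enumerate}

\subsection{Dressing Method and $\dbar$-Problem in Pole Gauge}\label{dressing}

For the moment we allow both signs of $\epsilon$. Put $z=(x,t)$ and
\begin{gather*}
J=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix},\qquad K=\one-J^2,\qquad E(z,\lambda)=\rme^{-\rmi\lambda xJ+\rmi\lambda^2tK},\\
H=\diag(-1,1,1),\qquad Q=\diag(1,\epsilon,1).
\end{gather*}
Thus $E$ solves (\ref{lax}) for $w=(0,1)$. For matrices $X$ and rows $\phi$ we write
\[X^\#(\lambda)=QX(\lambda^*)^\dag Q,\qquad \phi^\#(\lambda)=Q\phi(\lambda^*)^\dag .\]
A matrix function $g$ is called \emph{invariant} if $Hg(-\lambda)H=g(\lambda)$ and $g^\#=g^{-1}$. These are the two reductions of \cite{vy2}. The function $E$ is invariant.

The words \emph{diagonal} and \emph{triangular} will refer to a real orthonormal basis in which $J=\diag(1,0,-1)$. Let $\fn_+$ and $\fn_-$ be the strictly upper and strictly lower triangular matrices. They are interchanged by $\#$ and by conjugation with $H$. Explicit components refer to the original basis unless we say otherwise.

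Let $\Omega_C=\{\lambda:(1+|\lambda|)|\im\lambda|\leq C\}$. On this set $E^{\pm1}$ is bounded, locally uniformly in $z$. A \emph{datum} is a bounded measurable traceless matrix function $\omega(\lambda)$ that vanishes outside some $\Omega_C$, decays faster than any power of $|\lambda|$, and satisfies
\[\omega^\#=-\omega,\qquad H\omega(-\lambda)H=-\omega(\lambda).\]
Then $\omega_z=E\omega E^{-1}$ is again a datum, so we may move the origin of the $z$-plane to any point. Consider the equation
\begin{equation}\label{dbar}
\dbar\phi=\phi\,\omega_z,\qquad \dbar=\partial/\partial\lambda^* .
\end{equation}
Its solutions are continuous rows or matrices satisfying it in the sense of distributions. They lie in $W^{1,p}_{\rm loc}$ for all $p<\infty$, so Leibniz' rule applies. If $\phi,\varphi$ are row solutions and $M$ is a matrix solution, then $\phi\varphi^\#$ and $\det M$ are entire. So is $\phi M^{-1}$ when $M$ is invertible.

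The operator
\[(\cK_z\phi)(\lambda)=\frac1\pi\int_{\bbc}\frac{\phi(\mu)\omega_z(\mu)}{\lambda-\mu}\rmd A(\mu)\]
is compact on the space of continuous functions on the Riemann sphere. Its norm is at most a constant times $\sup(1+|\lambda|)^3|\omega_z|$, and it depends smoothly on $z$. A solution $\phi$ of polynomial growth differs from $\cK_z\phi$ by a polynomial, so it has an asymptotic expansion in descending powers of $\lambda$.

Let $\Sigma(\omega)$ be the set of $z$ for which (\ref{dbar}) has a nonzero row solution vanishing at infinity. By the Fredholm alternative this set is closed, and outside it
\[m=(1-\cK_z)^{-1}\one\]
is the unique solution tending to $\one$. It is smooth in $z$, and all its $z$-derivatives are bounded in $\lambda$. Conversely, if a solution tending to $\one$ exists, Liouville's theorem shows that its determinant is $1$ and that $z\notin\Sigma(\omega)$. Liouville's theorem and uniqueness also show that $m$ is invariant. Put
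\begin{equation}\label{rec}
m_0=m|_{\lambda=0},\qquad \cG=m_0^{-1}m,\qquad \psi=\cG E,\qquad S=m_0^{-1}Jm_0 .
\end{equation}
We have $HSH=-S$, $S^\#=S$ and $\mathrm{tr}\,S^2=2$. Hence $S$ has the form (\ref{S}) for a function $w=w_\omega$ obeying the constraint.

Since $\dbar\psi=\psi\omega$, the functions $\psi_x\psi^{-1}$ and $\psi_t\psi^{-1}$ are entire, and they vanish at $\lambda=0$. The expansion $m=\one+m_1/\lambda+\dots$ then gives (\ref{lax}) with $A_1=[m_0^{-1}m_1m_0,P]$. As $P$ is a projector, $PA_1P=0$ and $A_1=PA_1+A_1P$. Compatibility of (\ref{lax}) reads
\[[S,A_1]=\rmi P_x,\qquad S_t+A_{1,x}=0 .\]
Using $SP=PS=0$ and $S^2=\one-P$, the first relation gives $A_1P=-\rmi S_xP$ and $PA_1=\rmi PS_x$. So $A_1=\rmi[P,S_x]$, and the second relation is (\ref{ghf}). Thus \emph{$w_\omega$ is a smooth solution of (\ref{ghf}) outside $\Sigma(\omega)$}.

Next we turn to the boundary conditions. Call $\omega$ a \emph{left} datum if $\omega(\lambda)\in\fn_\pm$ for $\pm\im\lambda>0$ and
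\begin{equation}\label{flat}
|\omega(\lambda)|\leq C_N|\im\lambda|^N\qquad\text{for all }N.
\end{equation}
A \emph{right} datum is defined in the same way with $\fn_\mp$. For a left datum and $x<0$, $|t|\leq T$, we have $|\omega_z|\leq c\,|\omega|\rme^{-|x\im\lambda|}$. By (\ref{flat}), $\cK_z$ and all its derivatives decay faster than any power as $x\to-\infty$. Hence $\Sigma(\omega)$ has no points far to the left in the strip, and $m-\one$ decays rapidly there with all its $z$-derivatives. Right data behave in the same way as $x\to+\infty$.

Two data $\omega,\omega'$ are \emph{equivalent} if
\[\dbar g=g\omega'-\omega g\]
for a continuous invariant $g$ that tends to $\one$, is smooth along $\bbr$, and is diagonal outside some $\Omega_C$. Then $EgE^{-1}$ also tends to $\one$, and
\begin{equation}\label{equiv}
\Sigma(\omega')=\Sigma(\omega),\qquad m'=mEgE^{-1},\qquad S=g(0)S'g(0)^{-1}.
\end{equation}
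A left datum equivalent to a right one will be called \emph{admissible}. This property is preserved when the origin is moved. We conclude that \emph{for admissible $\omega$ the set $\Sigma(\omega)$ is compact in each strip $|t|\leq T$, and $w_\omega$ has the required behavior as $x\to\pm\infty$}. Moreover, $w_\omega\to(0,1)$ as $x\to+\infty$ exactly when $g(0)$ is diagonal.

\subsection{Data of an Arbitrary Initial Condition}\label{direct}

Let $w_0=(u,v)\in\cM$. We pass to the canonical gauge, as in \cite{yv1}. The matrix
\[g_0=\begin{pmatrix}1&0&0\\0&v^*&-\epsilon u^*\\0&u&v\end{pmatrix}\]
is invariant and satisfies $g_0S=Jg_0$. Let $d$ be the diagonal part of $g_{0,x}g_0^{-1}$, and define
\begin{equation}\label{gauge}
m_0=\exp\Big(-\int_{-\infty}^xd\Big)g_0,\qquad U=m_{0,x}m_0^{-1}.
\end{equation}
Then $S=m_0^{-1}Jm_0$ and $m_0(-\infty)=\one$. The potential $U\in\cS$ has zero diagonal part, $HUH=U$ and $U^\#=-U$. A function $m_0^{-1}\chi E$ solves the first equation in (\ref{lax}) if and only if
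\begin{equation}\label{zs}
\chi_x=-\rmi\lambda[J,\chi]+U\chi .
\end{equation}
In this subsection $t=0$. We need the following standard facts about (\ref{zs}), see \cite{shabat,bc} and, for this $3\times3$ problem, \cite[Section 3]{wy}.
\begin{enumerate}
\item For real $\lambda$ there is a unique solution $\chi$ tending to $\one$ as $x\to-\infty$. It is smooth in $\lambda$.
\item There is $\Lambda\geq0$ such that for $|\lambda|\geq\Lambda$, $\pm\im\lambda>0$, there is a unique solution $\chi^\pm$ that is bounded in $x$ and tends to $\one$ as $x\to-\infty$. It is holomorphic in $\lambda$, continuous up to the real axis, and tends to $\one$ as $\lambda\to\infty$. If $\|U\|_{L^1}$ is small, one may take $\Lambda=0$.
\item For real $\lambda$ with $|\lambda|\geq\Lambda$ one has $\chi^\pm=\chi Eb_\pm E^{-1}$, where $\log b_\pm(\lambda)$ is the restriction of an $\fn_\pm$-valued Schwartz function.
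\item $\Lambda$ can be chosen locally uniformly in $U\in\cS$. Then $\chi^\pm$ (locally uniformly) and $\log b_\pm$ (in the Schwartz seminorms) depend continuously on $U$.
\end{enumerate}
The same holds with $+\infty$ and $\fn_\mp$ in place of $-\infty$ and $\fn_\pm$. All these solutions have determinant $1$, and they are invariant by uniqueness.

Fix an even cut-off function $\eta$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. A function $f\in\cS$ extends to the plane by Borel's formula
\begin{equation}\label{borel}
f(a+\rmi b)=\sum_{l\geq0}\frac{(\rmi b)^l}{l!}f^{(l)}(a)\,\eta\big(c_l\,b\sqrt{1+a^2}\big).
\end{equation}
If $c_l\geq1$ grows fast enough, the extension is smooth, tends to zero, vanishes outside some $\Omega_C$, and $\dbar f$ obeys (\ref{flat}). One sequence $c_l$ serves a whole bounded subset of $\cS$, with uniform estimates. Unipotent matrix functions will be extended by applying (\ref{borel}) to their logarithms. This preserves invariance.

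Following Zhou \cite{zhou1}, multiply $U$ by a real cut-off equal to $1$ near $-\infty$, so that the product is small in $L^1$. Let $\tilde\chi^\pm$ be the solutions of (\ref{zs}) which agree near $x=-\infty$ with the solutions of item 2 for this truncated potential. They are holomorphic in the whole half-planes, and $\tilde\chi^\pm=\chi E\tilde b_\pm E^{-1}$ on $\bbr$. Both $\chi^\pm$ and $\tilde\chi^\pm$ tend to $\one$ as $x\to-\infty$, so
\[\chi^\pm=\tilde\chi^\pm E\,a_\pm E^{-1},\qquad a_\pm(\lambda)\in\exp\fn_\pm,\qquad |\lambda|>\Lambda .\]
The holomorphic functions $a_\pm$ have the smooth boundary values $\tilde b_\pm^{-1}b_\pm$, hence are smooth up to the real axis.

Extend $b_\pm$ and $\tilde b_\pm$ by (\ref{borel}), and put $y_\pm=\tilde b_\pm a_\pm b_\pm^{-1}$. On the real axis $y_\pm=\one$ and $\dbar y_\pm$ vanishes to infinite order. Therefore $\log y_\pm$ vanishes to infinite order there. Take a smooth radial function $\eta_1$ equal to $0$ for $|\lambda|\leq\Lambda+1$ and to $1$ for $|\lambda|\geq\Lambda+2$. For $\pm\im\lambda>0$ define
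\[l_\pm=\tilde b_\pm^{-1}\exp(\eta_1\log y_\pm),\qquad m=\tilde\chi^\pm E\,l_\pm E^{-1},\qquad \omega=l_\pm^{-1}\dbar l_\pm .\]
Both boundary values of $m$ on $\bbr$ equal $\chi$. So $m$ is a continuous invariant solution of (\ref{dbar}). For $|\lambda|\geq\Lambda+2$ we have $m=\chi^\pm Eb_\pm^{-1}E^{-1}$ and $\omega=b_\pm\dbar(b_\pm^{-1})$. Thus $m\to\one$, and $\omega$ is a left datum. At $\lambda=0$ we have $m=\chi=m_0$, so $w_\omega(\cdot,0)=w_0$.

The same construction at $+\infty$ gives a right datum $\omega'$ and a solution $m'$ of (\ref{zs}). Then $m'=mEgE^{-1}$, where $g(\lambda)$ is continuous, invariant, smooth along $\bbr$ and tends to $\one$. For $\lambda$ outside a large $\Omega_C$, the function $m^{-1}m'$ is bounded in $x\in\bbr$, which forces $g$ to be diagonal. Hence $\omega'$ is equivalent to $\omega$.

We have shown that \emph{every $w_0\in\cM$ equals $w_\omega(\cdot,0)$ for an admissible $\omega$ such that $\Sigma(\omega)$ misses the line $t=0$}.

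Finally, let $w_0^{(n)}\to w_0$ in $\cM$. By item 4, the same $\Lambda$, cut-offs and $c_l$ serve for all large $n$. The construction then gives
\begin{equation}\label{cont}
\omega_n\to\omega,\quad \omega_n'\to\omega'\quad\text{uniformly, with $C$ and $C_N$ independent of $n$.}
\end{equation}

\subsection{Singular Points I. Order}\label{order}

Let $\omega$ be any datum and suppose that $z=0$ belongs to $\Sigma(\omega)$. If $\omega$ is restricted to a small disc, or to the exterior of a large one, the norm of $\cK_0$ becomes less than $1$. So (\ref{dbar}) has invertible solutions near every point of the Riemann sphere. Their quotients are holomorphic and define a vector bundle, which is a sum of line bundles by the Birkhoff--Grothendieck theorem \cite{groth}. Hence there is an invertible solution $M$ on $\bbc$ with rows
\[\phi_i=\lambda^{k_i}\left(n_i+O(1/\lambda)\right),\qquad k_1\leq k_2\leq k_3,\]
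where $n_1,n_2,n_3$ are linearly independent. Every solution of polynomial growth equals $\sum p_i\phi_i$ with polynomials $p_i$, and its order of growth is $\max(k_i+\deg p_i)$. Since $0\in\Sigma(\omega)$, we have $k_1<0$. Since $\det M$ is a polynomial without zeros, $k_1+k_2+k_3=0$.

We first use the reduction $\#$. The function $\phi_i\phi_l^\#$ is entire, so
\[k_i+k_l<0\quad\Rightarrow\quad \phi_i\phi_l^\#=0\quad\Rightarrow\quad n_iQn_l^\dag=0 .\]
In particular, $n_1$ is a null vector. This is impossible for $\epsilon=1$, so $\Sigma(\omega)$ is empty in the Hermitian case. That is the usual vanishing argument, cf.\ \cite{zhou2}.

From now on $\epsilon=-1$. The form $Q$ does not vanish on any plane, so $k_2\geq0$. The vector $n_1$ is not orthogonal to all of $\bbc^3$, so $k_1+k_3\geq0$. It follows that
\[(k_1,k_2,k_3)=(-k,0,k),\qquad k>0 .\]

Now we use the other reduction. The involution $\phi(\lambda)\mapsto\phi(-\lambda)H$ acts on solutions and preserves their growth. It therefore maps $\phi_i$ to $s_i\phi_i$, $s_i=\pm1$, plus a polynomial combination of the preceding rows. After averaging we may assume that
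\[\phi_i(-\lambda)H=s_i\phi_i(\lambda),\qquad\text{so that}\qquad n_iH=(-1)^{k_i}s_in_i .\]
The rows $\phi_i(0)$ form an eigenbasis of $H$, so exactly one $s_i$ equals $-1$. The eigenspaces of $H$ are the line spanned by $e_1=(1,0,0)$ and the plane $V$ of rows with zero first component. The null vector $n_1$ must lie in $V$. Its orthogonal complement within $V$ is $\bbc n_1$. As $n_2$ is orthogonal to $n_1$ and independent of it, $n_2$ is a multiple of $e_1$. Hence $s_2=-1$ and $s_1=s_3=1$. Finally, $n_1H=n_1$ gives $(-1)^k=1$.

Thus \emph{$k=2j$ is even}. We call $j$ the order of the point. It will turn out to be the integer in (\ref{profile}).

Rescale the rows, add a multiple of $\lambda^{k-1}\phi_1$ to $\phi_2$, and add a multiple of $\lambda^{2k}\phi_1$ to $\phi_3$. This keeps the signs $s_i$ and lets us arrange that
\begin{equation}\label{normal}
n_1=n_+,\quad n_2=e_1,\quad n_3=n_-,\qquad n_\pm=(0,\pm\rme^{\rmi\gamma},1),\qquad \phi_2K=O(\lambda^{-2}),
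\end{equation}
for some real $\gamma$. We also record that $\phi_1(0)$ is a nonzero null vector in $V$, that $\phi_3(0)\in V$, and that $\phi_2(0)$ is a nonzero multiple of $e_1$.

\subsection{Singular Points II. Profile}

We begin by showing that $\Delta_j\neq0$ for real $(x,t)\neq0$. Introduce the columns $\mathbf f(x)$ and $\mathbf g(t)$ with components
\[f_a=\frac{(-1)^ax^{2a+1}}{(2a+1)!},\qquad g_a=\frac{(-\rmi t)^a}{a!},\qquad 0\leq a<j .\]
Then (\ref{W}) can be written as
\begin{equation}\label{Wint}
W=-\int_0^x\mathbf f\,\mathbf f'^{\,T}+\rmi\int_0^t\mathbf g\,\mathbf g^\dag .
\end{equation}
Let $D=\diag(2a+1)$, and let $\sigma$ be the nilpotent matrix $\sigma_{ab}=\delta_{a,b+1}$. We have $\mathbf f''=-\sigma\mathbf f$ and $\mathbf g'=-\rmi\sigma\mathbf g$, as well as $\mathbf f(0)=0$ and $\mathbf f'(0)=\mathbf g(0)$. Hence
\begin{align}
W+W^\dag&=-\mathbf f\mathbf f^T,\label{i1}\\
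DW+WD=(x\partial_x+2t\partial_t)W&=-x\,\mathbf f\mathbf f'^{\,T}+2\rmi t\,\mathbf g\mathbf g^\dag,\label{i2}\\
\sigma W-W\sigma^T&=\mathbf f'\mathbf f'^{\,T}-\mathbf f\mathbf f''^{\,T}-\mathbf g\mathbf g^\dag .\label{i3}
\end{align}
Suppose that $t\neq0$ and $cW=0$ for a row $c$. Multiply these identities by $c$ on the left and $c^\dag$ on the right. From (\ref{i1}) we get $c\mathbf f=0$, and then (\ref{i1}) also yields $Wc^\dag=0$. Next, (\ref{i2}) gives $c\mathbf g=0$, and (\ref{i3}) gives $c\mathbf f'=0$. Multiplying (\ref{i3}) by $c$ on the left only, we find $c\sigma W=0$.

So the left kernel of $W$ is invariant under $\sigma$. If it were nonzero, it would contain $c=(1,0,\dots,0)$, for which $c\mathbf g=1$. This is a contradiction. For $t=0$, $x\neq0$, the matrix $W$ is the Hilbert matrix $1/(a+b+1)$ with rows and columns multiplied by nonzero numbers. It is again invertible.

Next we solve a model problem. Let $k=2j$, let $\mathsf M$ be the matrix with rows $\lambda^{-k}n_+$, $e_1$, $\lambda^kn_-$, and put
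\begin{gather*}
F=n_+E^{-1}=\big(\rmi\sin\lambda x,\ \rme^{\rmi\gamma-\rmi\lambda^2t},\ \cos\lambda x\big),\\
\frac{F(\lambda)F^\#(\mu)}{\lambda-\mu}=-\int_0^x\sin\big((\lambda-\mu)y\big)\rmd y+\rmi(\lambda+\mu)\int_0^t\rme^{-\rmi(\lambda^2-\mu^2)s}\rmd s=\sum_{a,b\geq0}\Gamma_{ab}\lambda^a\mu^b .
\end{gather*}
Here $\Gamma_{ab}=0$ for even $a+b$, and $\Gamma_{ba}=-\Gamma_{ab}^*$. By (\ref{Wint}), $\Gamma_{2a+1,2b}=W_{ab}$. So for $z\neq0$ there are unique columns $X_0,\dots,X_{k-1}$ such that
\begin{equation}\label{X}
\sum_{a<k}X_a\Gamma_{ab}=(F^\#)_b,\qquad 0\leq b<k,
\end{equation}
where subscripts on $F$ and $F^\#$ denote Taylor coefficients in $\lambda$. Define
\[X=\sum_{a<k}X_a\lambda^{-a-1},\qquad \mathsf m=\one+[XF]_-,\]
where $[\,\cdot\,]_-$ is the principal part at $\lambda=0$. Since $[XF]_-(\mu)$ is the residue of $X(\lambda)F(\lambda)/(\mu-\lambda)$ at $\lambda=0$, equation (\ref{X}) says that $\mathsf mF^\#=O(\lambda^k)$ at $\lambda=0$.

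We have $\mathsf mE=Xn_++G$, where $G$ is entire and $G(0)=\one-\sum_aX_aF_{a+1}$. Write $G=G_+n_++G_0e_1+G_-n_-$ with columns $G_\pm,G_0$. Then $2G_-=\mathsf mEn_+^\#=\mathsf mF^\#=O(\lambda^k)$. Therefore
\begin{equation}\label{model}
\mathsf mE=\Phi\,\mathsf M,\qquad \Phi=\big(\lambda^k(X+G_+),\ G_0,\ \lambda^{-k}G_-\big),
\end{equation}
and $\Phi$ is entire. The products $\phi\varphi^\#$ of rows of $\mathsf M$ are constant. So $\mathsf m\mathsf m^\#$ is entire, and thus equals $\one$. In particular, $\mathsf m$ and $\Phi$ are invertible.

We need three entries of $\Phi$ at $\lambda=0$. With superscripts denoting components, (\ref{X}) gives $X^1_{2a+1}=X^3_{2a}=0$ and
\[(X^1_{2a})_a\,W^\dag=\rmi\mathbf f^T,\qquad (X^3_{2a+1})_a\,W=\mathbf f'^{\,T}.\]
The function $F^1$ is odd, with $F^1_{2a+1}=\rmi f_a$. Cramer's rule and (\ref{i1}) now give, at $\lambda=0$,
\begin{equation}\label{Phi}
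\Phi_{31}=\frac{N_j}{\Delta_j},\qquad \Phi_{32}=0,\qquad
\Phi_{12}=1+\mathbf f^T(W^\dag)^{-1}\mathbf f=\frac{\det(W^\dag+\mathbf f\mathbf f^T)}{\det W^\dag}=(-1)^j\frac{\Delta_j}{\Delta_j^*}.
\end{equation}
The $(3,3)$ entry of $\mathsf m\mathsf m^\#=\one$ at $\lambda=0$ reads $4\re(\Phi_{31}\Phi_{33}^*)=1$. Hence $N_j\neq0$, and \emph{$R_j$ has no zeros or poles on $\bbr^2\setminus\{0\}$}.

Let us return to a point $0\in\Sigma(\omega)$ of order $j$. By (\ref{normal}) we have $M=\mathsf MY$, where $Y=\one+O(1/\lambda)$ and $\dbar Y=Y\omega$ for $\lambda\neq0$. Write $z=(\rho\xi,\rho^2\tau)$, with $\zeta=(\xi,\tau)$ on the compact curve $\xi^4+\tau^2=1$. Then $E=E(z,\lambda)=E(\zeta,\rho\lambda)$. For small $\rho>0$ define
\[\Pi(\lambda)=\mathsf m(\zeta,\rho\lambda)\,E\left[\one+\eta(\rho|\lambda|)\big(Y(\lambda)-\one\big)\right]E^{-1}.\]
For $\rho|\lambda|\leq1$, formula (\ref{model}) gives
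\[\Pi=\Phi(\zeta,\rho\lambda)\diag(\rho^{-k},1,\rho^k)M(\lambda)E^{-1},\]
which is an invertible solution of (\ref{dbar}). So $\Pi$ is continuous and invertible on $\bbc$, and it tends to $\one$.

Consider the error $\varepsilon=(\Pi\omega_z-\dbar\Pi)\Pi^{-1}$. It vanishes for $\rho|\lambda|<1$. It is $O(\rho^2)$ for $1\leq\rho|\lambda|\leq2$, because there $Y-\one$ and the derivative of the cut-off are both $O(\rho)$, while $\omega$ is smaller than any power of $\rho$. For $\rho|\lambda|>2$ it equals $\mathsf m\omega_z\mathsf m^{-1}=O(|\lambda|^{-3})$. All these bounds are uniform in $\zeta$.

Therefore the operator $\cK$ built from $\varepsilon$ has norm $O(\rho)$. The equation $\dbar Z=Z\varepsilon$ thus has a solution $Z=\one+O(\rho)$ tending to $\one$, and $m=Z\Pi$ solves (\ref{dbar}). This shows that $z\notin\Sigma(\omega)$, so \emph{the points of $\Sigma(\omega)$ are isolated}. Moreover,
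\[m_0(z)=\left[\Phi(\zeta,0)+O(\rho)\right]\diag(\rho^{-k},1,\rho^k)M(0).\]
Since $m_0$ commutes with $H$, (\ref{rec}) shows that $(0,u,v)$ is the third row of $m_0$ divided by $(m_0)_{11}$. Write $\phi_2(0)=c\,e_1$ and recall that $\phi_1(0),\phi_3(0)\in V$. We obtain
\[(0,u,v)=\rho^{-k}\left[\frac{\Phi_{31}(\zeta,0)}{c\,\Phi_{12}(\zeta,0)}\,\phi_1(0)+O(\rho)\right].\]
By (\ref{Phi}), this is (\ref{profile}) with $(0,\nu)=(-1)^j\phi_1(0)/c$. Since $\phi_1(0)$ is a nonzero null vector, $|\nu_1|=|\nu_2|\neq0$.

For admissible $\omega$, the set $\Sigma(\omega)$ is compact and discrete in each strip, hence finite there. So $w_\omega$ is a global solution whose singular set is exactly $\Sigma(\omega)$. This proves existence in (A), and (B) for the solution constructed.

\subsection{Uniqueness}

We first consider a solution $w$ on a strip that contains $t=0$ and has no singular points. The argument is a variant of the one in \cite{bm}. For each $t$ construct $m_0$ and $\chi^\pm$ as in Subsection \ref{direct}. Let $\Psi$ be the solution of (\ref{lax}) equal to $\one$ at $z=0$. It is entire in $\lambda$ and equals $\one$ at $\lambda=0$.

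The matrix $\Theta=\Psi(x,t)\Psi(x,0)^{-1}$ solves the second equation in (\ref{lax}) and equals $\one$ at $t=0$. So it is bounded in $x$ and tends to $\rme^{\rmi\lambda^2tK}$ as $x\to-\infty$. Therefore
\[m_0(x,t)\,\Theta\,m_0(x,0)^{-1}\chi^\pm(x,0)\,\rme^{-\rmi\lambda^2tK}\]
is a bounded solution of (\ref{zs}) at time $t$ that tends to $\one$ at $-\infty$. For large nonreal $\lambda$ it must be $\chi^\pm(x,t)$. In other words,
\[\chi^\pm(z)E(z)=m_0(z)\Psi(z)\,m_0(0)^{-1}\chi^\pm(0).\]
Let $\tilde w$ be another such solution with the same initial condition, and mark the objects built from it by a tilde. Then the entire function $\tilde m_0\tilde\Psi\Psi^{-1}m_0^{-1}$ equals $\tilde\chi^\pm(\chi^\pm)^{-1}$ for large nonreal $\lambda$. It tends to $\one$, so it equals $\one$. Setting $\lambda=0$ gives $\tilde m_0=m_0$, and hence $\tilde w=w$.

Recall that $w_\omega$ is unbounded near each point of $\Sigma(\omega)$. It follows that on any time interval free of its singular points, an arbitrary global solution coincides with $w_\omega$ for some admissible $\omega$. To pass from one interval to the next, it suffices by continuity to prove the following: \emph{if $\omega,\tilde\omega$ are admissible and $w_\omega=w_{\tilde\omega}$ on a line $t=t_0$ outside finitely many points, then $w_\omega=w_{\tilde\omega}$ everywhere}.

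Take $t_0=0$ and use the notation (\ref{rec}). On each interval between the exceptional points, $\psi$ and $\tilde\psi$ solve the same equation in $x$. So $\tilde\psi=\psi g$ there, with
\begin{equation}\label{gg}
Eg(\lambda)E^{-1}=\cG^{-1}\tilde\cG,\qquad g(0)=\one .
\end{equation}
Hence $g^{\pm1}$ is bounded on every $\Omega_C$. The $l$-th $x$-derivative of the right side is bounded in $\lambda$, while on the left it acts as $(-\rmi\lambda\,\mathrm{ad}J)^l$. So the off-diagonal part of $g$ decays rapidly along $\bbr$.

Move the origin to an exceptional point, and let $g_\pm$ belong to the intervals on its two sides. At $z=0$, equation (\ref{dbar}) for $\omega$ and $\tilde\omega$ has invertible solutions $M$ and $\tilde M$ which grow polynomially, as do their inverses. The functions
\[C_\pm=Mg_\pm\tilde M^{-1}=(\psi M^{-1})^{-1}(\tilde\psi\tilde M^{-1})\]
are entire and polynomially bounded on $\bbr$. By (\ref{gg}), their exponential type is at most $2|x|$ for arbitrarily small $|x|$, so it is zero. By the Phragm\'en--Lindel\"of theorem they are polynomials, and so are their inverses.

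Thus $C_+C_-^{-1}=Mg_+g_-^{-1}M^{-1}$ is a polynomial. The coefficients of its characteristic polynomial are bounded on $\bbr$, hence constant. Evaluating them at $\lambda=0$ gives $(g_+g_-^{-1}-\one)^3=0$. The off-diagonal part of $g_+g_-^{-1}-\one$ decays rapidly along $\bbr$, so this identity forces its diagonal part to do the same. The polynomial $C_+C_-^{-1}-\one$ then decays along $\bbr$, and we conclude that $g_+=g_-$.

So one function $g$ serves on the whole line. Let $\lambda$ lie outside a large $\Omega_C$. The right side of (\ref{gg}) tends to $\one$ as $x\to-\infty$, and by (\ref{equiv}) it stays bounded as $x\to+\infty$. Hence $g(\lambda)=\one$. Now for any regular $z$ the function
\[\tilde\psi(\psi g)^{-1}=\tilde\cG\,Eg^{-1}E^{-1}\cG^{-1}\]
is bounded in $\lambda$. It is entire, because $\psi g$ and $\tilde\psi$ both solve $\dbar\phi=\phi\tilde\omega$. It therefore equals its value $\one$ at $\lambda=0$. Thus $\tilde\psi=\psi g$ and $\tilde S=S$ everywhere. This completes the proof of (A) and (B).

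\subsection{Soliton Type Solutions with Singular Points of Any Order}

Choose $\mu_1,\dots,\mu_j$ in the open first quadrant, take $n_\pm=(0,\pm1,1)$, and put
\[p(\lambda)=\prod_i(\lambda^2-\mu_i^2),\qquad b(\lambda)=\prod_i\frac{\lambda-\mu_i}{\lambda-\mu_i^*}.\]
Define an invariant rational matrix $M^0$ by
\[n_+M^0=n_+/p(\lambda),\qquad e_1M^0=e_1,\qquad n_-M^0=p(\lambda^*)^*\,n_- .\]
In the rest of this construction matrices are written in the basis where $J=\diag(1,0,-1)$. All three coordinates of $n_+$ are nonzero in that basis. Let $l_+\in\exp\fn_+$ be obtained from $\one$ by replacing the first row by a multiple of $n_+$, and $l_-\in\exp\fn_-$ by replacing the last row.

Let $\mathcal O$ be the ring of holomorphic germs at $\mu_i$. The rows of each of the matrices
\[M^0,\qquad \diag(1/p,1,1)\,l_+,\qquad \diag(1,1,1/p)\,l_-\]
generate the same module $\mathcal O^3+\mathcal O\,n_+/p$. So near $\mu_i$ these matrices differ by holomorphic invertible left factors.

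Take a cut-off $\eta_2$ with compact support in the open first quadrant, equal to $1$ near all $\mu_i$. Put $L_\pm=\exp(\eta_2\log l_\pm)$ in that quadrant and extend $L_\pm$ to the others by invariance. Then
\[M=M^0L_+^{-1}\diag\big(b(\lambda),1,b(-\lambda)\big),\qquad M'=M^0L_-^{-1}\diag\big(b(-\lambda),1,b(\lambda)\big)\]
are invariant. They are smooth and invertible near the closed first quadrant, and hence on $\bbc$. The function $\omega=M^{-1}\dbar M$ is a left datum and $\omega'=M'^{-1}\dbar M'$ is a right datum. They are equivalent through $g=M^{-1}M'$, and $g(0)$ is diagonal. So $\omega$ is admissible, and $w_\omega(\cdot,t)\in\cM_0$ at all regular times.

At $z=0$ the row $n_+M$ solves (\ref{dbar}), behaves like $\lambda^{-2j}n_+$ at infinity and vanishes nowhere. It is therefore a constant multiple of $\phi_1$, and \emph{the origin is a singular point of order $j$}. Taking $w_\omega(\cdot,t_1)$ with small $t_1<0$ as the initial condition proves (C).

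The matrix $mEM^{-1}M^0E^{-1}$ is meromorphic and tends to $\one$, so it is rational, with poles at $\pm\mu_i$. For distinct $\mu_i$ our solution is thus, up to a constant phase of $u$, the $j$-quadruplet solution of \cite{vy2} with all polarization vectors equal to $(0,1,1)$. In particular, a single quadruplet can already be singular.

\subsection{Generic Case}

Openness in (D) follows from (\ref{cont}). Indeed, the uniform bounds confine the points of $\Sigma(\omega_n)$ with $|t|\leq T$ to one compact set. On that set the operators $\cK_z$ converge uniformly in norm. So these points can accumulate only at points of $\Sigma(\omega)$.

To prove density we perturb the continuous spectrum. Let $\mathcal H$ be the real vector space of smooth traceless matrix functions $h$ with compact support in $\bbr\setminus\{0\}$ such that
\[h^\#=h,\qquad Hh(-\lambda)H=-h(\lambda).\]
For small real $s$ there is a unique Gauss decomposition $\rme^{sh}=l_-^{-1}\rme^{d}\,l_+$, with $l_\pm\in\exp\fn_\pm$ and $d$ small and diagonal. Extend $l_\pm$ by (\ref{borel}) and put
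\[B(\lambda)=\exp\Big(\frac1{2\pi\rmi}\int_\bbr\frac{d(\mu)}{\mu-\lambda}\rmd\mu\Big)\,l_\pm(\lambda),\qquad \pm\im\lambda>0 .\]
Uniqueness of the decomposition shows that $B$ is invariant. Also $B=\one+O(s)$, and $B$ is diagonal near $0$ and $\infty$. Its boundary values on $\bbr$ satisfy $B_+=B_-\rme^{sh}$.

Let $\omega,\omega',g$ belong to $w_0$ as in Subsection \ref{direct}. With the derivative taken off the real axis,
\[\omega^s=B\omega B^{-1}-(\dbar B)B^{-1}\]
is a left datum. Since $g^{-1}hg\in\mathcal H$, the opposite Gauss decomposition of $g^{-1}\rme^{sh}g$ gives in the same way a factor $B'$ and a right datum $\omega'^s$. The jumps cancel in $BgB'^{-1}$, and this function makes $\omega^s$ and $\omega'^s$ equivalent. Its value at $0$ tends to $g(0)$ as $s\to0$, and is diagonal if $g(0)$ is.

So $\omega^s$ is admissible. Both $\omega^s-\omega$ and $\omega'^s-\omega'$ are $O(|s|\,|\im\lambda|^N)$ for every $N$, with support in a fixed $\Omega_C$. Apply the estimates of Subsection \ref{dressing} to the left data for $x\leq0$ and to the right data for $x\geq0$. They show that $w_{\omega^s}(\cdot,0)\in\cM$ for small $s$ and that it tends to $w_0$ as $s\to0$. It lies in $\cM_0$ if $w_0$ does.

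Now consider a point of $\Sigma(\omega)$ of order $j$, and put $k=2j$. Move the origin to this point, which conjugates $h$ by a value of $E$ and preserves $\mathcal H$. With $\phi_1,\phi_2$ as in (\ref{normal}), define
\[\ell(h)=\frac1{2\pi}\int_\bbr\lambda^{k-2}\,\phi_1h\,\phi_2^\#\rmd\lambda .\]
The real functional $\im\ell$ is not identically zero on $\mathcal H$. To see this, note that the integrand is even and that $h$ can be chosen freely on $\lambda>0$. The rows $\phi_1(1),\phi_2(1)$ are independent, so $\phi_1h_0\phi_2^\#=\rmi$ at $\lambda=1$ for some constant $h_0=h_0^\#$. Since $\phi_1\phi_2^\#=0$, we may make $h_0$ traceless. It remains to multiply $h_0$ by a narrow positive bump at $\lambda=1$.

Suppose that $\im\ell(h)\neq0$. We claim that \emph{there are no sequences $z_n\to0$ and $0\neq s_n\to0$ such that $z_n$ is a point of $\Sigma(\omega^{s_n})$ of order at least $j$}.

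Assume that such sequences exist. Then (\ref{dbar}) for $\omega^{s_n}$ at $z_n$ has a solution $\varphi_n=O(\lambda^{-k})$ of supremum norm $1$. The corresponding operators converge in norm to the compact operator $\cK_0$. So a subsequence of $\varphi_n$ converges uniformly to a nonzero solution for $\omega$ at $z=0$. Decay of order $\lambda^{-k}$ means that $\int\lambda^a\dbar\varphi_n\rmd A=0$ for $0\leq a\leq k-2$, and this passes to the limit. After rescaling we therefore have $\varphi_n\to\phi_1$.

Put $E_n=E(z_n,\lambda)$ and $\hat\varphi_n=\varphi_nE_nBE_n^{-1}$, with $B$ taken at $s=s_n$. These rows also tend uniformly to $\phi_1$. They satisfy $\dbar\hat\varphi_n=\hat\varphi_n\omega_{z_n}$ off the real axis and have the jump $E_n\rme^{s_nh}E_n^{-1}$ on it. Let $\phi=O(\lambda^{k-2})$ be a solution for $\omega$ at $z=0$. Then $\hat\varphi_n\phi^\#=O(\lambda^{-2})$, and Stokes' formula gives
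\[\int_\bbc\hat\varphi_n(\omega_{z_n}-\omega)\phi^\#\rmd A+\frac\rmi2\int_\bbr\hat\varphi_{n,-}E_n(\rme^{s_nh}-\one)E_n^{-1}\phi^\#\rmd\lambda=0 .\]
Divide by the length of $(x_n,t_n,s_n)$, and pass to a subsequence along which the normalized vectors tend to a real unit vector $(\xi,\tau,\varsigma)$. With $\theta=\lambda^2\tau K-\lambda\xi J$ we get
\[\int_\bbc\phi_1[\theta,\omega]\phi^\#\rmd A+\frac\varsigma2\int_\bbr\phi_1h\,\phi^\#\rmd\lambda=0 .\]
The first integrand equals $-\dbar(\phi_1\theta\phi^\#)$. Writing $(\,\cdot\,)_{-1}$ for the coefficient of $\lambda^{-1}$ at infinity, we arrive at
\begin{equation}\label{res}
\big(\phi_1\theta\phi^\#\big)_{-1}=\frac{\varsigma}{2\pi}\int_\bbr\phi_1h\,\phi^\#\rmd\lambda .
\end{equation}
Take $\phi=\lambda^{k-2}\phi_2$. By (\ref{normal}) and $n_+J=e_1$, equation (\ref{res}) becomes $-\xi=\varsigma\,\ell(h)$. As $\ell(h)$ is not real, $\varsigma=\xi=0$. Now take $\phi=\lambda^{2k-3}\phi_1$. Since $n_+KQn_+^\dag=-1$, equation (\ref{res}) gives $\tau=0$. This contradiction proves the claim.

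The strip $|t|\leq T$ contains finitely many points of $\Sigma(\omega)$. Let $j_*$ be their largest order. Choose $h\in\mathcal H$ outside the finitely many hyperplanes $\im\ell=0$ attached to them. As $s\to0$, the points of $\Sigma(\omega^s)$ in the strip can accumulate only at those of $\Sigma(\omega)$. By the claim, for small $s\neq0$ they all have order less than $j_*$. After at most $j_*$ arbitrarily small perturbations, no singular point is left in the strip. This proves density, and Baire's theorem completes the proof of (D).

The result carries over to Newell's model. Put $n=(v^*,-\epsilon u^*)$, and define a real function $r$ and a complex function $p$ by $w_x=2\rmi rw+pn$. Then $n_x=-2\rmi rn-\epsilon p^*w$, and (\ref{ghf}) reads $w_t=\rmi(pn)_x$. The relation $w_{xt}=w_{tx}$ gives
\[r_t=-\epsilon(|p|^2)_x,\qquad p_t=\rmi p_{xx}+6rp_x+(2r_x-8\rmi r^2-2\rmi\epsilon|p|^2)p .\]
In terms of $q=p\exp(-3\rmi\int_{-\infty}^xr)$ this is Newell's system
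\begin{equation}\label{newell}
r_t+\epsilon(|q|^2)_x=0,\qquad \rmi q_t+q_{xx}+(r^2+\rmi r_x+\epsilon|q|^2)q=0 .
\end{equation}
The map $w_0\mapsto(r,q)$ is a homeomorphism of $\cM$ onto the space of Schwartz pairs with $r$ real. Its inverse is obtained by integrating the linear system for $w,n$ from $-\infty$. So (D) shows that \emph{system (\ref{newell}) with $\epsilon=-1$ has a smooth solution for all time for a dense $G_\delta$ set of Schwartz initial conditions}.

\section{Conclusion}

The special solutions of \cite{vy2} revealed that the pseudo-Hermitian reduction of (\ref{ghf}) permits singularities. We have determined all singularities that can arise from initial conditions in $\cM$. Eigenvalues of any number and multiplicity are allowed, and so are spectral singularities. The singularities of the solution are isolated points with the profiles (\ref{R}), and the solution continues through them in exactly one way. Every profile is realized by a multi-quadruplet solution, yet a generic solution has no singular points at all.

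Both reductions are essential here. The pseudo-Hermitian one forces the indices of the $\dbar$-problem to be $(-k,0,k)$, and the other makes $k$ even. A singular point then has to satisfy the three independent real conditions extracted from (\ref{res}), while only two variables $x$ and $t$ are available.

Several questions remain. We have not shown that the set of everywhere smooth solutions contains an open dense set, nor that one solution has only finitely many singular points over all time. Both would require long-time asymptotics beyond the assumptions of \cite{wy}. Slowly decaying solutions, such as the quasi-rational ones of \cite{vy2}, lie outside $\cM$. It would also be interesting to treat the matrix systems of \cite{vy3}, for which $J$ has multiple eigenvalues and other indices may occur.

\end{document}
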